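# The cop number of random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prałat and Wormald proved that the random $d$-regular graph on $n$ vertices asymptotically almost surely has cop number $O(\sqrt n)$ whenever $d\ge3$. We improve this to $O(\sqrt{n\log d}/\log n)$, which is $o(\sqrt n)$ for every $d=d(n)\ge 3$. We also prove a lower bound, which shows that for every fixed $d\ge3$ the cop number is $\Theta(\sqrt n/\log n)$.

## 1. Introduction

In the game of Cops and Robbers, $k$ cops choose vertices of a graph $G$, and then a robber chooses a vertex. The two sides move alternately, cops first. In a move, each piece of that side crosses an edge or stays put. The cops win if one of them ever shares a vertex with the robber. The cop number $c(G)$ is the least $k$ for which they can force a win. Meyniel conjectured that $c(G)=O(\sqrt n)$ for connected $n$-vertex graphs.

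Let $G_{n,d}$ be a uniformly random $d$-regular graph on $n$ vertices, where $dn$ is even. We write a.a.s. for "with probability tending to 1".

### Previous results

The best previous upper bound is that of Prałat and Wormald [11]: a.a.s. $c(G_{n,d})=O(\sqrt n)$ for every $d=d(n)\ge3$. They proved the same bound for the binomial random graph $G(n,p)$ with $np\ge(1/2+\varepsilon)\log n$ in [10]. Erde [5] recently proved $c(G)=O(n^{3/4}\log n)$ for all connected graphs, and $c(G)=O(D\sqrt n\log n\log(\Delta+1))$ for graphs of diameter $D$ and maximum degree $\Delta$. Neither bound goes below $\sqrt n$.

Lower bounds are known in related settings. Bollobás, Kun and Leader [2] proved the bound $(np)^{-2}n^{1/2-9/(2\log\log np)}$ for $G(n,p)$. Łuczak and Prałat [8] found the exponent of $c(G(n,p))$ when $np$ is a power of $n$. Bradshaw, Hosseini, Mohar and Stacho [3] proved that $c(G)>(\delta-1)^t/(et)$ for graphs of minimum degree $\delta$ and girth at least $4t+1$. To my knowledge, the order of $c(G_{n,d})$ was not known for any fixed $d\ge3$.

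### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every $d=d(n)$ with $3\le d\le n-1$, a.a.s.
$$c(G_{n,d})\le C\,\frac{\sqrt{n\log d}}{\log n}.$$

**Theorem 2.** There is an absolute constant $c_0>0$ with the following property. If $d=d(n)\ge3$ and the integer $r=r(n)$ satisfies $n^{1/4}\le(d-1)^r\le n^{3/4}$, then a.a.s.
$$c(G_{n,d})\ge c_0\min\left\{\frac{(d-1)^r}{\log n},\ \frac{n}{r(d-1)^r}\right\}.$$

**Corollary 3.** The following statements hold a.a.s.

1. For fixed $d\ge3$, we have $c(G_{n,d})=\Theta(\sqrt n/\log n)$.
2. If $d\ge3$ and $(d-1)^{2r}=\Theta(n\log d)$ for an integer $r=r(n)$, then Theorem 1 is sharp up to a constant factor.
3. For every $d\ge 3$, we have $c(G_{n,d})=O(\sqrt{n/\log n})$. This order is attained when $d=\Theta(\sqrt{n\log n})$.

*Proof.* The upper bounds follow from Theorem 1. In part 2 we have $r=\Theta(\log n/\log d)$, so both terms in Theorem 2 have order $\sqrt{n\log d}/\log n$. For fixed $d$ a suitable $r$ always exists, which gives part 1. For part 3 take $r=1$. ∎

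For other growing degrees the two theorems need not match.

### Method

As in [10], we use successive teams of cops, assigned to targets by Hall's theorem, to thin out the robber's escape routes. As in [5], we analyse a single random cop against a fixed trajectory. Two further ideas take the bound below $\sqrt n$.

- A cop whose target has become irrelevant is given a new one. We arrange this so that the available cops remain exactly uniformly distributed. This saves a factor $\log n/\log d$.
- When necessary, a cop first steps to a vertex from which he can answer unusually many of the robber's possible next moves. This saves a factor $\sqrt{\log d}$.

The lower bound adapts the discounted weights of [3]. The girth hypothesis is replaced by a bound on the number of new threats that one cop can create during a whole block of moves.

### Notation and standard tools

Logarithms are natural, $n$ is large, and implied constants are absolute from now on. Put $q=d-1$, so $d\le\frac32q$. Let $B(S,t)$ be the set of vertices within distance $t$ of $S$.

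A *route* is a non-backtracking walk. It is *straight* if it is the unique shortest path between its ends. Subwalks of straight routes are straight. A *lazy walk* is a walk that may also stay put.

We use Chernoff's bound and the following facts.

**Hall's theorem, weighted form.** Give demands to one side of a bipartite graph and supplies to the other. The demands can be met along edges provided the total demand of every set is at most the total supply of its neighbourhood. Integer data admit an integer solution.

**Eigenvalues.** Let $\lambda_*$ be the largest absolute value of a nontrivial adjacency eigenvalue of $G_{n,d}$. A.a.s. $\lambda_*\le2\sqrt{d-1}+o(1)$ for fixed $d$ [6], and a.a.s. $\lambda_*\le C_0\sqrt d$ for $d\le n^{2/3}$, with $C_0$ absolute [4]. Hence, for $3\le d\le n^{2/3}$, a.a.s.
$$\lambda_*\le\min\{C_0\sqrt d,\ 0.95d\}.\tag{1}$$
With $e(S,S')$ counting ordered adjacent pairs, every $d$-regular graph satisfies (see [7])
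$$\Big|e(S,S')-\frac dn|S||S'|\Big|\le\lambda_*\sqrt{|S||S'|},\qquad e(S,V\setminus S)\ge(d-\lambda_*)\frac{|S|(n-|S|)}n.\tag{2}$$

**Domination.** A $d$-regular graph has a dominating set of size at most $n(1+\log(d+1))/(d+1)$ [1]. This proves Theorem 1 for $d>n^{0.55}$.

## 2. Properties of random regular graphs

In this section $3\le d\le n^{0.8}$. Give each vertex $d$ numbered *points*. Let $\Pi$ be uniform among the perfect matchings of the points that produce a simple graph. That graph is distributed as $G_{n,d}$.

We expose the pairs of $\Pi$ one at a time. The history is then an event of the form $H\subseteq\Pi$. Points not covered by $H$ are *unpaired*. The first lemma is a standard switching estimate (see [9] for the method).

**Lemma 4.** Condition on $H\subseteq\Pi$, where $|H|\le dn/10$, and let $a$ be an unpaired point. Any given unpaired point is the partner of $a$ with probability at most $2/(dn)$. A given set $X\not\ni a$ of unpaired points contains the partner of $a$ with probability at least $(|X|-3d^2)/(dn)$.

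*Proof.* Let $F\ge0.8dn$ be the number of unpaired points, and suppose $ab\in\Pi$. Choose an ordered pair $a'b'$ of $\Pi\setminus H$ such that the vertices of $a,a'$ are at distance at least 2, and likewise those of $b,b'$. There are at least $F-2d(d+1)\ge F-3d^2$ choices.

Replacing $ab,a'b'$ by $aa',bb'$ gives a simple pairing containing $H$, from which $\Pi$ and the choice can be recovered. So $ab\in\Pi$ has conditional probability at most $1/(F-3d^2)\le2/(dn)$. Summing the bound $1/(F-3d^2)$ over unpaired $b\notin X$ gives the second assertion. ∎

In a breadth-first search from a set $S$, each step exposes one pair. The step is a *collision* if the partner lies in a vertex that has already been discovered.

**Lemma 5.** A.a.s., for all $S$ with $1\le k=|S|\le n^{3/5}$ and all $k\le i\le n/10$, the number of collisions in the first $i$ steps of the search from $S$ is at most
$$y(k,i):=40k+\frac{i}{\log^3n}+\frac{30i^2}{n}.$$

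*Proof.* By Lemma 4, each step is a collision with conditional probability at most $2(k+i)/n\le4i/n$. So the failure probability for given $S,i$ is at most $(4ei^2/(ny))^y$, where $y=y(k,i)$.

If $i\le n^{0.9}$, the base is at most $n^{-0.09}$ and $y\ge40k$. Otherwise the base is at most $1/2$ and $y\ge n^{0.8}$. In both cases the probability is at most $n^{-3k}$. Finally, $\sum_{k\ge1} n^{k+1}n^{-3k}=o(1)$. ∎

Let $\beta(v,i)$ be the number of routes of length $i$ from $v$ that are not straight although their first $i-1$ steps are. Note that $\beta(v,1)=0$. Fix a vertex $o$ in advance.

**Lemma 6.** A.a.s., for all $v$ and all $i\ge1$ with $q^i\le n^{0.9}$,
$$\beta(v,i)\le80+\frac{11q^i}{\log^3n}\qquad\text{and}\qquad\beta(o,i)\le\frac{12q^i}{\log^3n}.$$

*Proof.* A route counted by $\beta(v,i)$ is determined by its last directed edge $yz$, where $y$ is at distance $i-1$ from $v$. There are two possibilities. Either $z$ is also at distance $i-1$, and $yz$ is a collision in the search from $v$. Or $z$ is at distance $i$ and has $j\ge2$ neighbours at distance $i-1$, which account for $j-1\ge j/2$ collisions.

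So $\beta(v,i)$ is at most twice the number of collisions among the edges meeting $B(v,i-1)$. There are at most $3dq^{i-1}\le5q^i$ such edges, and Lemma 5 gives the first bound.

The first bound implies the second when $5q^i>n^{1/3}$. For smaller $i$ we have $\beta(o,i)=0$ a.a.s., because the first $n^{1/3}$ steps from $o$ contain a collision with probability $O(n^{-1/3})$. ∎

**Lemma 7.** There are absolute constants $\kappa\in(0,1)$ and $d_0$ such that, for $3\le d\le n^{0.55}$, the following hold a.a.s.

- **(E1)** $|B(S,1)|\ge|S|+\kappa\min\{|S|,n-|S|\}$ for all $S$.
- **(E2)** $|B(S,t)|\ge\kappa\min\{|S|q^t,n\}$ for all $t\ge0$ and all $S$ with $|S|\le n^{3/5}$.
- **(E3)** If $d\ge d_0$ and $q^r\le n^{0.9}$, then at most $q^r/\log^2d$ routes of length $r$ from any given vertex are not straight.
- **(E4)** Let $d\ge d_0$ and $1\le\lambda\le(\log d)/10$. If $W_1,\dots,W_\lambda$ are disjoint sets, each of size at least $10\lambda n/(d\log d)$, then more than $n/2$ vertices have a neighbour in $\bigcap_iB(W_i,1)$.

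*Proof.* **(E1)** follows from (1) and (2), with constant $1/40$.

**(E2).** Put $k=|S|\ge1$ and $b_t=|B(S,t)|$. Let $i_t$ be the number of edges meeting $B(S,t)$, and let $y_t$ be the number of collisions among them. Then $b_{t+1}=k+i_t-y_t$. At most $b_t-k+y_t$ edges lie inside $B(S,t)$, so $i_t\ge qb_t-y_t$. When $db_t\le n/10$, Lemma 5 therefore gives
$$b_{t+1}\ge qb_t-2y(k,db_t)\ge qb_t(1-\delta_t),\qquad \delta_t=\frac{80k}{qb_t}+\frac3{\log^3n}+\frac{135qb_t}{n}.$$

Let $t_1$ be the first $t$ with $qb_t\ge1000k$, and let $t_2\ge t_1$ be the first with $qb_t>n/2000$. If $q\ge1000$ then $t_1=0$, and otherwise $t_1=O(1)$ by (E1). Thus $q^{t_1}=O(1)$.

For $t_1\le t<t_2$ we have $\delta_t\le1/4$, so $b_{t+1}\ge\frac32b_t$. Summing geometric series, these $\delta_t$ total at most $0.24+o(1)+0.21<1/2$. Hence $b_t=\Omega(kq^t)$ for all $t\le t_2$.

Finally, $i_{t_2}\ge db_{t_2}/2>n/4000$. By Lemma 5, the first $\lfloor n/4000\rfloor$ steps discover at least $n/5000$ vertices. So $b_t\ge n/5000$ for $t>t_2$.

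**(E3).** Classify the non-straight routes by their shortest non-straight prefix. By Lemma 6, their number is at most
$$\sum_{i=2}^r\beta(v,i)q^{r-i}\le q^r\Big(\frac{160}{q^2}+\frac{11r}{\log^3n}\Big).$$
Since $r\le\log n/\log q$, this is at most $q^r/\log^2d$ when $d_0$ is large.

**(E4).** Put $x=10\lambda/\log d\le1$. We may assume that each $W_i$ has size $w=\lceil xn/d\rceil$. Fix such sets, with union $W$. Let $V_0=V\setminus W$, and let $V_i$ be the set of vertices of $V_{i-1}$ with a neighbour in $W_i$.

In round $i=1,\dots,\lambda$, expose the partners of the still unpaired points of $W_i$. At most $n\log d$ points become paired in total. Call round $i$ *bad* if it has at least $xn/2$ steps, $|V_{i-1}|\ge nd^{-1/4}/2$, and $|V_i|<x|V_{i-1}|/10$.

Suppose $|V_{i-1}|\ge nd^{-1/4}/2$. While fewer than half of the vertices of $V_{i-1}$ have been hit in this round, Lemma 4 shows that each step hits a new one with probability at least
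$$\frac{d|V_{i-1}|/2-n\log d-3d^2}{dn}\ge\frac{|V_{i-1}|}{3n}.$$
By Chernoff's bound, the round is bad with probability $\exp(-\Omega(nd^{-1/4}/\log d))$. There are only $\exp(O(n\log^2d/d))$ choices of $\lambda$, $i$ and the sets. So, for large $d_0$, a.a.s. no choice has a bad round.

By (1) and (2), $e(W,W)\le w(2\lambda^2+C_0\lambda\sqrt d)\le dw/2$. Thus every round has at least $dw/2\ge xn/2$ steps. Also $|V_0|\ge n/2$ and
$$(x/10)^\lambda=d^{-(x/10)\log(10/x)}\ge d^{-1/4}.$$
Induction on $i$ now gives $|V_\lambda|\ge nd^{-1/4}/2$. By (2), the number of vertices with no neighbour in $V_\lambda$ is at most $C_0^2n^2/(d|V_\lambda|)<n/2$. ∎

The last lemma of this section is used only for the lower bound.

**Lemma 8.** Let $r\ge1$ satisfy $q^r\le n^{3/4}$, and put $J=\lceil r/10\rceil$. A.a.s. the following holds for all lazy walks $v_1,\dots,v_J$ and $u_1,\dots,u_J$.

Let $\mathcal P_s$ be a family of $v_s$–$u_s$ paths of length at most $2r$, for $1\le s\le J$. Suppose each member of $\mathcal P_s$ has a *private edge*, lying on no other member of $\mathcal P_s$ and on no member of $\mathcal P_{s'}$ with $s'<s$. Then
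$$\sum_s|\mathcal P_s|=O(\log n+rq^{2r}/n).$$

*Proof.* Condition on $H\subseteq\Pi$ with $|H|\le n^{0.9}$, and fix vertices $v,u$. We first show that the expected number of $v$–$u$ paths of length at most $2r$ not contained in $H$ is at most $\mu:=6q^{2r}/n$.

An *exit of depth $t$* is a route of length $t$ in $H$ starting at $u$, together with an unpaired point at its last vertex. Let $e_t$ be the number of these. Run a random non-backtracking walk from $u$ until it first chooses an unpaired point. It ends with any given exit of depth $t$ with probability $1/(dq^t)$. Hence $\sum_te_t/(dq^t)\le1$.

A $v$–$u$ path of length $j$ not contained in $H$ determines an exit, of some depth $t<j$, at its last edge outside $H$. There are $dq^{j-t-1}$ ways to prescribe its first $j-t$ steps by numbering the available points at each vertex. Fix the exit and the prescription, and expose these steps. The last of them must be a new pair ending at the exit point, which has probability at most $2/(dn)$. So the expected number of such paths of length $j$ is at most
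$$\sum_te_t\,dq^{j-t-1}\frac2{dn}\le\frac{3q^j}{n}.$$
Summing over $j\le2r$ gives the bound $\mu$.

Now describe the two lazy walks by their first vertices and the points they use. There are at most $n^2(d+1)^{2(J-1)}\le n^2q^{0.4r}\le n^{2.3}$ descriptions. Fix one, and expose the set $H_0$ of at most $2J$ pairs that it uses. Put $m=\lceil8J\mu+3\log n\rceil$.

Suppose the families have at least $m+2J$ members in total. Choose one private edge for each member; these edges are distinct. We can therefore keep exactly $m$ paths whose chosen edges are outside $H_0$, say $m_s$ from $\mathcal P_s$. Listing them in order of $s$ gives $\prod_sm_s!$ sequences in which no path is contained in the union of $H_0$ and the preceding paths.

For given $(m_s)$, the expected number of such sequences is at most $\mu^m$, by $m$ applications of the first part. (Only $O(\sqrt n\log^2n)$ pairs are involved.) By Markov's inequality, the probability that the families exist is at most
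$$\sum_{m_1+\dots+m_J=m}\frac{\mu^m}{\prod_s m_s!}=\frac{(J\mu)^m}{m!}\le e^{-m}\le n^{-3}.$$
A union bound over the descriptions finishes the proof. ∎

## 3. Proof of Theorem 1

Fix a $d$-regular graph $G$ satisfying (E1)–(E4), where $3\le d\le n^{0.55}$. It is connected by (E1). All randomness in this section comes from the cops.

### 3.1 Reduction to routes

Suppose the robber follows a route $x_0,x_1,\dots$, and write $X_s=(x_0,\dots,x_s)$. A *strategy* for one cop consists of a starting vertex, independent of $x_0$, and a rule for his move in each *turn* $s=0,1,\dots$ as a function of $X_s$. A *team* is a finite family of strategies. A route of length $\tau$ *survives* the team if there is no $s\le\tau$ such that a cop is at $x_s$ after turn $s$.

**Lemma 9.** If, for some $\tau$, no route of length $\tau$ survives a team of $k$ cops, then $c(G)\le k+1$.

*Proof.* An extra cop maintains a walk from himself to the robber, and always advances one step along it. If the robber moves to the penultimate vertex of this walk, its last edge is deleted. If she moves elsewhere, her edge is appended. If she stays, nothing changes.

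Over a full round the length of the walk never increases, and it decreases unless an edge is appended. So an uncaught robber eventually appends an edge in every round. From then on she neither stays nor backtracks.

The other cops go to their starting vertices, regard the robber's current vertex as $x_0$, and play their strategies. They start again whenever she stays or backtracks. This happens only finitely often, so they catch her. ∎

Put
$$R=\Big\lfloor\frac{\log n}{10\log q}\Big\rfloor,\qquad\text{so that } q^R\le n^{0.1}<q^{R+1}.$$

Given a team and a route $Q$, let $L(Q,\tau)$ be the set of last vertices of the surviving routes of length $\tau$ that extend $Q$. Put $N(Q,\tau)=\sum_{Q'}|L(Q',\tau)|$, summed over the one-step extensions $Q'$ of $Q$.

Call the team *$(T,\varepsilon)$-effective* if $T\ge R+1$ and
$$N(P,T)\le2\varepsilon q^{T-R}\quad\text{for every route $P$ of length }R.$$
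The empty team is $(R+1,1)$-effective. At most $\frac32q^j$ routes of length $j$ start at any vertex. Using this twice, a $(T,\varepsilon)$-effective team satisfies
$$|L(Q,\tau)|\le N(Q,\tau)\le5\varepsilon q^{\tau-s}\quad\text{for all $Q$ of length $s\le R$ and all }\tau\ge T.\tag{3}$$

In Sections 3.2–3.4, fix $\varepsilon\in[\log^{-9}n,1]$. Define the integer $r=r(\varepsilon)$ and the numbers $a$ and $M=M(\varepsilon)$ by
$$n/q\le\varepsilon q^{2r}<nq,\qquad a=\varepsilon q^r,\qquad M=\varepsilon^{1/4}\sqrt{n/\log d}.$$
Then $\sqrt{\varepsilon n/q}\le a<\sqrt{\varepsilon nq}$. Since $\log d\le\sqrt q$, we obtain
$$\frac n{q^{r+1}}\le M,\qquad aq^{-3/4}\le M,\qquad \varepsilon n=\sqrt\varepsilon\,M^2\log d,\qquad q^r\le n^{0.8}.\tag{4}$$
Moreover,
$$\text{either } r=1\text{ and }R=0,\qquad\text{or } q^{r-R-1}\ge n^{0.1}.\tag{5}$$
Indeed, $r\ge1$ always. If $R=0$ then $q>n^{0.1}$. If $R\ge1$ then $q^r\ge n^{0.45}$ and $q^{R+1}\le n^{0.2}$. In particular, $r\ge R+1$.

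### 3.2 Orders

Let $v$ be a vertex. For each neighbour $y$ of $v$, let $A_y$ be a set of last vertices of routes of length $r$ that begin $v,y$. An *order* is a triple $(h,u,\phi)$ with the following properties:

- $h$ is a vertex, called the *home*, and $u\in B(h,1)$;
- $\phi$ is a partial function on the neighbours of $v$, with $\phi(y)\in A_y\cap B(u,r)$;
- $\phi$ takes at most $1+a/M$ distinct values.

The order tells a cop at $h$ to step to $u$ and then, if the robber moves to $y$, to walk to $\phi(y)$.

**Lemma 10.** There is an absolute constant $p_0\in(0,1/10]$ with the following property. If $\sum_y|A_y|\le5a$ and $|A_y|\le5aq^{-3/4}$ for all $y$, then there is a random order with $h$ uniform on $V$ and
$$\mathbb P(\phi(y)=z)=p_0/M\quad\text{for all $y$ and all }z\in A_y.$$

*Proof.* It suffices to make these probabilities $\Omega(1/M)$, since we can then delete values of $\phi$ at random. Let $K\ge10$ be a large absolute constant. We start with an observation.

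$(*)$ If $|A|\le KM$ and $n/q^t\le M$, then there is a random pair $(h,\zeta)$ such that $h$ is uniform, $\zeta$ is either undefined or in $A\cap B(h,t)$, and $\mathbb P(\zeta=z)=\kappa/(KM)$ for every $z\in A$.

This follows from Hall's theorem, since (E2) gives $|B(S,t)|/n\ge\kappa|S|/(KM)$ for all $S\subseteq A$.

By (4), we may always take $t=r+1$ in $(*)$. Then choose $u\in B(h,1)\cap B(\zeta,r)$, and put $\phi(y)=\zeta$ whenever $\zeta\in A_y$. If $\zeta$ is undefined, take $u=h$ and $\phi$ empty. This *direct order* gives the required probability for all $z$ in any prescribed set of at most $KM$ vertices.

**Case 1: $5a\le KM$.** Use the direct order for $\bigcup_y A_y$.

**Case 2: $n/q^r\le M$.** By (4), each $|A_y|\le5M$. Split the indices $y$ greedily into at most $1+a/M$ groups, each with $\sum|A_y|\le10M$. For each group apply $(*)$, with $t=r$, to the union of its sets. Couple these pairs so that they have the same $h$. Put $u=h$, and let $\phi(y)$ be the $\zeta$ of the group of $y$ whenever that vertex lies in $A_y$.

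**Case 3: neither of the above.** Since $a=\varepsilon n/(n/q^r)$, (4) gives
$$K/5<a/M<\sqrt\varepsilon\log d.$$
Thus $d>e^{K/5}$, so $d$ is as large as we need. Also $\varepsilon^{-1/2}\le\log d$, and hence $q^r=a/\varepsilon\le M\log^2d$. A vertex lying in two of the sets $A_y$ is the end of a non-straight route of length $r$ from $v$. By (E3) there are at most $M$ such vertices.

Let $A^*$ be the set of vertices lying in exactly one $A_y$. Put $\gamma=\kappa/100$ and $m=\lfloor\gamma n/(20M)\rfloor$. We greedily construct orders with distinct homes. At any time, let $U$ be the set of vertices of $A^*$ that are values of $\phi$ in fewer than $m$ orders, and let $b=|U|\le5a$. While $b>M$, we add an order whose values are exactly
$$\lambda=\lfloor\gamma\sqrt{ab}/M\rfloor$$
distinct vertices of $U$. For large $K$ we have $\lambda\ge1$, and so
$$\frac{\gamma\sqrt{ab}}{2M}\le\lambda\le\min\Big\{\frac aM,\frac{\log d}{10}\Big\}.$$

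*Fewer than $n/2$ homes are ever used.* Charge each order equally to its $\lambda$ values. List $A^*$ starting with the current set $U$ and continuing in reverse order of departure from $U$. The $i$th vertex has been charged at most $m$ times, always when $b\ge i$. So the number of orders is at most
$$m\sum_{i\le5a}\frac{2M}{\gamma\sqrt{ai}}\le\frac{9mM}\gamma<\frac n2.$$

*The next order exists.* For large $d$,
$$|A_y|\le5Mq^{-3/4}\log d\le M/\log d\le b/(2\lambda).$$
Grouping the disjoint sets $A_y\cap U$ greedily, we find disjoint sets $U_1,\dots,U_\lambda\subseteq U$, each of size at least $b/(2\lambda)$, such that no $A_y$ meets two of them.

We have $b\le5M\log d\le n^{3/5}$ and $bq^{r-1}\le5n(\log d)/q\le n$. By (E2) and Hall's theorem, there are disjoint sets $W_i\subseteq B(U_i,r-1)$ of size $\lfloor\kappa bq^{r-1}/(2\lambda)\rfloor$. By (4), $q^r=a/\varepsilon\ge an/(M^2\log d)$. Therefore
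$$\frac{\kappa bq^{r-1}}{2\lambda}\ge\frac{\kappa ab}{2\lambda M^2}\cdot\frac n{d\log d}\ge\frac{\kappa}{2\gamma^2}\cdot\frac{\lambda n}{d\log d}\ge\frac{20\lambda n}{d\log d}.$$
By (E4), some unused home $h$ has a neighbour $u\in\bigcap_iB(U_i,r)$. Choose $z_i\in U_i\cap B(u,r)$, and let $y_i$ be the index with $z_i\in A_{y_i}$. The $y_i$ are distinct, so $\phi(y_i)=z_i$ defines the next order.

When the process stops, give empty orders to the unused homes and choose a home uniformly. This gives probability $m/n=\Omega(1/M)$ for all but at most $2M$ vertices of $\bigcup_y A_y$. With probability $1/2$, use instead the direct order for these remaining vertices. ∎

### 3.3 Reusing one cop

In the next two lemmas, fix a $(T,\varepsilon)$-effective team and integers $\sigma,w\ge0$ with
$$\sigma+w\le R/2,\qquad\sigma+r\ge T.\tag{6}$$
Put $T'=\sigma+w+r$. Survival and the sets $L(Q,\tau)$ refer to this fixed team.

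The new cop will have at most one *appointment* $(\tau,z)$, where $\sigma+r\le\tau\le T'$. For each outcome of his random choices, the appointment depends only on $X_{R+1}$, and he is at $z$ after turn $\tau$.

**Lemma 11.** There is a random strategy of this kind with the following properties.

1. For each surviving route $(x_0,\dots,x_{T'})$, the cop has an appointment of the form $(\tau,x_\tau)$ with probability $\Omega((w+1)/M)$.
2. If $r=1$, then for each $x_0$ he has an appointment for at most $1+a/M$ values of $x_1$.

*Proof.* For $\sigma\le s\le\sigma+w$, put $v=x_s$ and $A_y=L(X_sy,s+r)$, with $A_y=\emptyset$ if $X_sy$ backtracks. These sets satisfy the hypotheses of Lemma 10. Indeed, (3) gives $\sum_y|A_y|\le5a$. If $R\ge1$, then $s+1\le R$ and (3) gives $|A_y|\le5a/q$. If $R=0$, then $q>n^{0.1}$ and $|A_y|\le q^{r-1}\le aq^{-3/4}$.

**The flow.** We describe the distribution of the cop as a flow of total mass $n$. Each portion of mass is *free*, *active*, *returning* or *waiting*. Initially there is free mass 1 at every vertex, and nothing moves before turn $\sigma$. Put $\eta=\kappa/24$. In each turn $s\in[\sigma,\sigma+w]$, do the following.

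**(a)** Active mass with an order from turn $s'<s$ remains active if $\phi(x_{s'+1})$ is defined and lies in $L(X_s,s'+r)$. Otherwise it becomes returning. Active mass then steps towards $\phi(x_{s'+1})$, and returning mass steps towards its home. These steps follow shortest paths, and mass already at its destination stays there. Returning mass that is now at home becomes waiting.

**(b)** At every vertex $h$, free mass $\eta$ becomes active. It receives orders according to the distribution of Lemma 10 conditioned on the home being $h$, and it steps to the corresponding vertices $u$.

**(c)** Of the mass that was waiting at $h$ at the start of the turn, an amount $2\eta$ becomes free, or all of it if there is less.

**(d)** The free mass moves by at most one step so that it becomes exactly uniform.

After turn $\sigma+w$, active mass with an order from turn $s$ continues to $\phi(x_{s+1})$, if this is defined, and stays there. It arrives by turn $s+r$, and its appointment is $(s+r,\phi(x_{s+1}))$. All other mass stays put. The appointment depends only on $X_{\sigma+w+1}$, and hence only on $X_{R+1}$.

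**Steps (b) and (d) are possible.** We argue by induction on the turn, along any fixed route. By Lemma 10, (3) and (4), the mass that receives orders in turn $s$ and remains active in turn $s+i\le\sigma+w$, where $i\ge1$, is at most
$$\eta n\cdot\frac{p_0}M\cdot5aq^{-i}\le\eta n2^{-i}.$$
The bound $\eta n2^{-i}$ also holds for $i=0$.

Let $\omega_{s,i}(h)\le\eta$ be the mass with home $h$ and an order from turn $s-i$ that is active or returning at the start of turn $s$. Mass that makes $j$ moves while active is home after at most $j$ further moves. So the mass counted by $\omega_{s,i}$ was still active in turn $s-i+\lfloor i/2\rfloor$. Hence
$$\sum_h\omega_{s,i}(h)\le\eta n2^{-\lfloor i/2\rfloor}.\tag{7}$$

Let $D_s(h)$ be the non-free mass with home $h$ at the start of turn $s>\sigma$. Let $s-1-j$ be the last turn in $[\sigma,s-1]$ at whose start less than $2\eta$ was waiting at $h$. Such a turn exists, since nothing waits at the start of turn $\sigma$. In that turn, all the mass waiting at its start was freed. In each of the next $j$ turns, the non-free mass with home $h$ fell by $\eta$. Therefore
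$$D_s(h)=\sum_{i\ge1}\omega_{s-1-j,i}(h)+\eta-j\eta\le\eta+\sum_{i>j}\omega_{s-1-j,i}(h).$$
The value of $j$ depends on $h$, so we bound the last sum by its total over all $j\ge0$. Then (7) gives
$$\sum_hD_s(h)\le\eta n\Big(1+\sum_{i\ge1}i2^{-\lfloor i/2\rfloor}\Big)=11\eta n.$$

The free mass is uniform at the start of turn $s$, so its density is at least $1-11\eta$. Thus (b) is possible.

After (b) and (c), the free density $f$ has some mean $\alpha\ge1-12\eta\ge1/2$, and $|f(h)-\alpha|\le2\eta\le\kappa\alpha$ for all $h$. By (E1), every set $S$ satisfies
$$\sum_{h\in S}f(h)\le\alpha|S|+\kappa\alpha\min\{|S|,n-|S|\}\le\alpha|B(S,1)|.$$
By Hall's theorem, the free mass can move one step so that each vertex receives at most $\alpha$, and hence exactly $\alpha$. Thus (d) is possible.

**The strategy.** Choose the starting vertex uniformly. The *state* of the cop consists of his position, his status, his order and the turn in which it was issued. For every history and every state, sample the next state in advance, independently and in the proportions given by the flow. This is a random strategy. Along any fixed route, the probability of each state is its mass divided by $n$.

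Fix a surviving route of length $T'$ and a turn $s\in[\sigma,\sigma+w]$. With probability $\eta p_0/M$, the cop receives in turn $s$ an order with $\phi(x_{s+1})=x_{s+r}$. He then remains active, because the route survives, and his appointment is $(s+r,x_{s+r})$. An active cop receives no new order, so these $w+1$ events are disjoint. This proves part 1.

If $r=1$, then $R=\sigma=w=0$ and $A_y\subseteq\{y\}$. Part 2 follows from the bound on the number of values of $\phi$. ∎

### 3.4 Adding a team

**Lemma 12.** Under the hypotheses of Section 3.3:

1. We can add $O(M/(w+1))$ cops to make the team $(T',\varepsilon/256)$-effective.
2. We can add $O(M\log n)$ cops so that no route of length $T'$ survives.

*Proof.* Add independent copies of the cop of Lemma 11. Let $p=\Omega((w+1)/M)$ be the probability bound in that lemma. There are at most $\frac32nq^{R+r}\le n^2$ routes of length $T'$. A union bound with $\lceil3p^{-1}\log n\rceil$ cops proves part 2.

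For part 1, fix a route $P$ of length $R$. For each extension of $P$ of length $T'$ that survives the old team, define its *trace* to be
$$(x_{R+1};\,x_{\sigma+r},\dots,x_{T'}).$$
Since $\sigma+r\ge T$, the number of distinct traces is at most
$$N(P,T)\cdot\tfrac32q^{T'-T}\le\Lambda:=3\varepsilon q^{T'-R}.$$

A new cop *blocks* a trace if his appointment for the history $Px_{R+1}$ has the form $(\tau,x_\tau)$. He then catches every extension of $P$ with that trace. Each new cop blocks each trace with probability at least $p$.

Next we find a bound $D$ on the number of traces that one cop can block.

- If $r\ge2$, take $D=3q^{w+1}$. There are at most $d$ choices of $x_{R+1}$, and at most $\frac32q^w$ routes of length $w$ have a given vertex in a given position. Here $\Lambda/D\ge\varepsilon q^{r-R-1}$.
- If $r=1$, take $D=1+a/M$, by Lemma 11. Here $\Lambda=3a$, so $\Lambda/D\ge\min\{a,M\}$.

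By (5) and the bound $a\ge\sqrt{\varepsilon n/q}$, we have $\Lambda/D\ge n^{0.09}$ in both cases.

Let $Y_i\in[0,D]$ be the number of traces first blocked by the $i$th new cop. While more than $\Lambda/384$ traces remain unblocked,
$$\mathbb E[e^{-Y_i/D}\mid\text{past}]\le1-\frac{\mathbb E[Y_i\mid\text{past}]}{2D}\le\exp\Big(-\frac{p\Lambda}{768D}\Big).$$
Also $\sum_iY_i\le\Lambda$. So the probability that more than $\Lambda/384$ traces remain unblocked after $k=\lceil1536/p\rceil$ cops is at most
$$\exp\Big(\frac\Lambda D-\frac{kp\Lambda}{768D}\Big)\le\exp(-n^{0.09}).$$

There are at most $n^2$ choices of $P$, so some outcome succeeds for all of them. For the enlarged team, $N(P,T')$ is at most the number of unblocked traces. This is at most $\Lambda/384=2(\varepsilon/256)q^{T'-R}$. ∎

### 3.5 Completing the proof

Put
$$\varepsilon_j=256^{-j},\qquad w_j=\lfloor2^{-j-2}R\rfloor,\qquad\sigma_j=\sum_{i<j}w_i,\qquad r_j=r(\varepsilon_j).$$
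Then $M(\varepsilon_j)=4^{-j}M_0$, where $M_0=\sqrt{n/\log d}$. Let $j^*$ be least with $4^{j^*}\ge\log^2n$. Note that $\varepsilon_{j^*}\ge\log^{-9}n$.

Set $T_0=R+1$ and $T_{j+1}=\sigma_j+w_j+r_j$. The $r_j$ are nondecreasing and $r_0\ge R+1$, so $\sigma_j+r_j\ge T_j$. Also $\sigma_j+w_j\le R/2$. Thus (6) holds for every $j\le j^*$.

Start with the empty team, which is $(T_0,\varepsilon_0)$-effective. For $j=0,\dots,j^*-1$, apply part 1 of Lemma 12 to make the team $(T_{j+1},\varepsilon_{j+1})$-effective. Then apply part 2 with $j=j^*$.

Since $w_j+1\ge2^{-j-2}(R+1)$ and $R+1>\log n/(10\log q)$, the total number of cops is
$$O\Big(\sum_{j\ge0}\frac{2^{-j}M_0}{R+1}+\frac{M_0}{\log n}\Big)=O\Big(\frac{M_0\log d}{\log n}\Big)=O\Big(\frac{\sqrt{n\log d}}{\log n}\Big).$$
Lemma 9 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Put $J=\lceil r/10\rceil$ and $\ell=r+J-1$. Then $r\le\ell\le1.1r$ and $n^{1/4}\le q^\ell\le n^{0.9}$. Fix a graph satisfying the conclusions of Lemmas 6 and 8. Let $m_0=O(\log n+rq^{2r}/n)$ be the bound in Lemma 8. We show that the robber evades $k$ cops whenever $k\le q^r/(100m_0)$, which proves the theorem.

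If $k$ cops can win, then they can win in the component of $o$ when they all start at $o$, by first walking to their preferred vertices. So assume they all start at $o$.

The robber builds a route $x_0=o,x_1,x_2,\dots$, and again we write $X_s=(x_0,\dots,x_s)$. The first two steps are imaginary: she starts the game at $x_2$. For any cop, let $u_s$ be his position when she chooses $x_{s+1}$. Thus $u_1=o$, and $u_1,u_2,\dots$ is a lazy walk. She must ensure that $x_\tau\notin\{u_{\tau-1},u_\tau\}$ for every $\tau\ge2$ and every cop.

### 4.1 The robber's strategy

She marks some routes starting at $o$, and marks are permanent. A route is *open* if none of its prefixes, including itself, is marked.

At stage 0 she marks the routes counted by $\beta(o,i)$, for all $i\le\ell$. At stage $s\ge1$ she does the following.

**(a)** She marks each open extension of $X_s$ of length $s+\ell$ whose last $\ell$ steps are not straight.

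**(b)** She marks each open extension of $X_s$ of length $s+r$ whose last vertex is within distance $r$ of the position $u_s$ of some cop. She charges this mark to one such cop.

Subwalks of straight routes are straight, so induction on $s$ gives the following property.

$(\dagger)$ After stage 0 (for $s=0$), and after step (a) of stage $s$ (for $s\ge1$), every open extension of $X_s$ of length at most $s+\ell$ has all its subwalks of length at most $\ell$ straight.

Put $\theta=1-1/(2\ell)$. At stage $s$, give a marked extension of $X_s$ of length $s+i$, where $0\le i\le\ell$, the weight
$$(\theta q)^{-i}\le2q^{-i}.$$
Let $\Phi_s$ be the total weight after stage $s$. Among the at least $q$ non-backtracking choices of $x_{s+1}$, the robber takes one that minimises the total weight of the marked extensions of $X_{s+1}$.

This retains at most a fraction $1/q$ of the weight. On passing to stage $s+1$, the retained weights are multiplied by $\theta q$. Therefore
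$$\Phi_{s+1}\le\theta\Phi_s+I_{s+1},\tag{8}$$
where $I_s$ is the weight of the marks made at stage $s$.

By Lemma 6, $\Phi_0\le24\ell/\log^3n$. By $(\dagger)$ for stage $s-1$, step (a) of stage $s$ makes at most $\beta(x_s,\ell)\le12q^\ell/\log^3n$ marks. So, if step (b) makes $N_s$ marks, then
$$I_s\le\frac{24}{\log^3n}+2q^{-r}N_s.\tag{9}$$

### 4.2 Counting the marks

**Lemma 13.** In any $J$ consecutive stages, at most $m_0$ marks are charged to any one cop.

*Proof.* Fix the cop and the block of stages. Suppose $Y=(y_0,\dots,y_{s+r})$ is charged to him at stage $s$. Since $Y$ was still open, its prefixes were not marked at earlier stages. Hence
$$\operatorname{dist}(y_{s'+r},u_{s'})>r\qquad(1\le s'<s).\tag{10}$$
We also have
$$\operatorname{dist}(y_{s+r-1},u_s)\ge r.\tag{11}$$
For $s\ge2$ this follows from (10) with $s'=s-1$. For $s=1$ it follows from $(\dagger)$, since $u_1=o$.

Let $P_Y$ be the walk $y_s,\dots,y_{s+r}$ followed by a shortest path to $u_s$. It has length at most $2r$, and we claim it is a path. Its first part is straight by $(\dagger)$. If some $y_{s+i}$ with $0\le i<r$ lay on its second part, then $\operatorname{dist}(y_{s+i},u_s)\le r-(r-i)=i$. This would give $\operatorname{dist}(y_{s+r-1},u_s)\le r-1$, contrary to (11).

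We next show that the edge $y_{s+r-1}y_{s+r}$ is private in the sense of Lemma 8. Suppose it lies on $P_{Y'}$, where $Y'$ is charged to the same cop at a stage $s'\le s$ of the block. The path $P_{Y'}$ starts at $x_{s'}=y_{s'}$, which we call position 0.

Since $s+r-s'\le\ell$, the route $y_{s'},\dots,y_{s+r}$ is straight. So $y_{s+r}$ has position at least $s+r-s'$ on $P_{Y'}$. It follows that
$$\operatorname{dist}(y_{s+r},u_{s'})\le r-(s-s'),\qquad\text{and hence}\qquad\operatorname{dist}(y_{s'+r},u_{s'})\le r.$$
By (10), this forces $s'=s$.

By (11), $y_{s+r-1}$ now has position at most $r$ on $P_{Y'}$. The first $r$ steps of $P_{Y'}$ form a shortest path, so this position equals $\operatorname{dist}(x_s,y_{s+r-1})=r-1$. Therefore $y_{s+r}$ has position $r$. The routes $Y$ and $Y'$ thus extend $X_s$ by straight routes with the same last vertex, and so $Y=Y'$.

Lemma 8, applied to the paths $P_Y$ and the walks $(x_s)$ and $(u_s)$, completes the proof. ∎

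### 4.3 The robber is never caught

Since $J/\ell\ge1/11$, we have $\theta^J\le e^{-1/22}$, and so $1/(1-\theta^J)\le23$. Splitting the stages into blocks of length $J$, Lemma 13 gives
$$\sum_{1\le s'\le s}\theta^{s-s'}N_{s'}\le23km_0.$$
Also $\sum_{j\ge0}\theta^j=2\ell$. By (8) and (9), for every $s$,
$$\Phi_s\le\frac{72\ell}{\log^3n}+46km_0q^{-r}\le o(1)+0.46<1.$$

If $X_s$ were marked, it would contribute weight 1 to $\Phi_s$. Later stages mark only longer routes. So every $X_s$ remains open forever.

Suppose that $x_\tau\in\{u_{\tau-1},u_\tau\}$ for some cop and some $\tau\ge2$. If $\tau\le r$, then $X_\tau$ is straight, so $x_\tau$ is at distance $\tau$ from $o$. But $u_{\tau-1}$ and $u_\tau$ are within distance $\tau-1$ of $o$, a contradiction. If $\tau>r$, then $\operatorname{dist}(x_\tau,u_{\tau-r})\le r$. So $X_\tau$ would have been marked at stage $\tau-r$, again a contradiction.

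The robber is therefore never caught, and Theorem 2 follows. ∎
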